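\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHproblem}[theorem]{RH problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Boussinesq's equation: a short proof in Sector I]
{Boussinesq's equation for water waves: \\ a short proof of the asymptotics in Sector I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
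Charlier and Lenells determined how a class of global solutions of Boussinesq's equation behaves in the sector of the $xt$-plane that borders the positive $x$-axis. We give a shorter proof of their formula, with the same error term. The proof deforms no contours, and it applies directly to $0\le t/x\le\tau_{\max}$ for every $\tau_{\max}<1$.
\end{abstract}

\maketitle

\section{Introduction}

Charlier and Lenells \cite{CLmain} have solved the initial value problem for the Boussinesq equation
\begin{equation}\label{bq}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{equation}
by inverse scattering, recovering $u$ from a row-vector Riemann--Hilbert (RH) problem. For a class of global solutions, they divided the half-plane $t\ge0$ into ten asymptotic sectors. The formula for Sector I, where $x$ is large and $t/x$ is small, was proved in \cite{CLI} by the steepest descent method of Deift and Zhou \cite{DZ}. Our aim is to give a simpler proof of that formula.

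Equation \eqref{bq} goes back to Boussinesq's study \cite{B} of long waves in shallow water. Its multi-solitons are due to Hirota \cite{H} and its Lax pair to Zakharov \cite{Z}, while inverse scattering for the version without the term $u_{xx}$ was worked out in \cite{DTT}. The RH problem for \eqref{bq} is posed on the unit circle and six rays. Sector I is delicate because, as $t/x\to0$, the saddle points run into the points where the rays cross the circle. The proof in \cite{CLI}, the only one we know of, deals with this by five transformations of the RH problem. It needs two families of analytic approximations of the reflection coefficients, estimates for the jumps left on the new contours, and the $L^2$ theory of Cauchy operators. For two of its steps it refers to similar arguments in \cite{CLIV,CLW}.

The proof below rests on three observations.
\begin{enumerate}[$(1)$]
\item The saddle points can be separated from the crossings once and for all. The reflection coefficients vanish to all orders at $k=i$, so their restrictions to a fixed arc starting at $i$ can be split off smoothly. The whole remaining jump, rays and crossings included, is removed by one matrix whose construction does not involve the saddle points. Only a $2\times2$ jump on that arc and its images survives.
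\item This jump is reproduced exactly by an explicit product. The error then has no jump at all, and it is controlled by a double integral in the supremum norm.
\item Recovering $u$ requires an $x$-derivative. We compute it with the parametrix frozen, so that neither the saddle points nor the special functions are ever differentiated.
\end{enumerate}

Trading analytic approximation for non-analytic extension is the idea of the $\db$ steepest descent method of McLaughlin and Miller \cite{MM}. It was adapted to long-time asymptotics in \cite{DM,DMM}, which is the model for the angular cutoff and the integral equation used here. Extensions by Taylor polynomials appear in \cite{MM,G}, and we glue them in the manner of Whitney \cite{W}. Localization of RH problems by smooth cutoffs is used in \cite{Do}, and the parabolic cylinder model is due to Its \cite{I}. The triangular factors of the jump matrix and the diagonal part of the global parametrix are those of \cite{CLI}, but no lemma of that paper is invoked. We quote only the inverse scattering results listed in Section \ref{RHsec} and standard formulas for special functions.

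\section{Main result}

We consider \eqref{bq} with real Schwartz class data $u(x,0)=u_0(x)$ and $u_t(x,0)=u_1(x)$.

\subsection{Assumptions}
Put $\omega=e^{2\pi i/3}$, $v_0(x)=\int_{-\infty}^xu_1$, and
\[
l_j(k)=i\frac{\omega^jk+(\omega^jk)^{-1}}{2\sqrt3},\qquad
z_j(k)=i\frac{(\omega^jk)^2+(\omega^jk)^{-2}}{4\sqrt3},\qquad \mathcal L=\diag(l_1,l_2,l_3).
\]
Let $E_{ij}$ be the matrix units, let $V=(l_j^{\,i-1})_{i,j=1}^3$, and set
\[
\mathsf U=-V^{-1}\Big[\Big(\frac{u_{0x}}4+\frac{iv_0}{4\sqrt3}\Big)E_{31}+\frac{u_0}2E_{32}\Big]V .
\]
The eigenfunctions $X,X^A$ and the scattering matrices $s,s^A$ are determined by
\begin{align*}
X(x)&=I-\int_x^\infty e^{(x-x')\mathcal L}(\mathsf UX)(x')e^{-(x-x')\mathcal L}dx',
& s&=I-\int_\R e^{-x\mathcal L}\,\mathsf UXe^{x\mathcal L}dx,\\
X^A(x)&=I+\int_x^\infty e^{-(x-x')\mathcal L}(\mathsf U^TX^A)(x')e^{(x-x')\mathcal L}dx',
& s^A&=I+\int_\R e^{x\mathcal L}\,\mathsf U^TX^Ae^{-x\mathcal L}dx .
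\end{align*}
Let $\partial\D$ be the unit circle, $\hat\Gamma_1=\partial\D\cup[0,i]\cup[-i,-i\infty)$, and $\hat\Gamma_4=-\hat\Gamma_1$. The reflection coefficients are $r_1=s_{12}/s_{11}$ on $\hat\Gamma_1$ and $r_2=s^A_{12}/s^A_{11}$ on $\hat\Gamma_4$. Our hypotheses are the four of \cite{CLI}:
\begin{enumerate}[$(i)$]
\item $\int_\R u_1\,dx=0$.
\item Away from $0$ and the sixth roots of unity, $s_{11}$ has no zeros on $\partial\D$ or in the closure of $\{|k|>1,\ |\arg k|<\frac\pi6\}\cup\{|k|<1,\ |\arg(-k)|<\frac\pi6\}$.
\item At $k_\star=\pm1$, each of $(k-k_\star)s_{11}$, $(k-k_\star)s_{13}$, $s_{31}$, $s_{33}$, $(k-k_\star)s^A_{11}$, $(k-k_\star)s^A_{31}$, $s^A_{13}$, $s^A_{33}$ has a nonzero limit.
\item $r_1=0$ on $[0,i]$.
\end{enumerate}

\subsection{Statement of the main result}
Let $\tau=t/x$ and $\tilde\Phi_{ij}(\tau,k)=l_i-l_j+(z_i-z_j)\tau$. For $0\le\tau<1$, the function $\tilde\Phi_{21}$ has the saddle point
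\[
k_1=e^{i\vartheta_1},\qquad \cos\vartheta_1=-\frac{2\tau}{1+\sqrt{1+8\tau^2}},\qquad \vartheta_1\in[\tfrac\pi2,\tfrac{2\pi}3).
\]
Define
\[
z_\star=\sqrt2e^{\frac{\pi i}4}\sqrt{\frac{4\tau-3k_1-k_1^3}{4k_1^4}},\qquad
\nu(s)=-\frac1{2\pi}\ln\big(1+r_1(s)r_2(s)\big),\qquad \nu=\nu(k_1)\le0,
\]
with the root chosen so that $-ik_1z_\star>0$. Integrals from $i$ to $k_1$ are taken counterclockwise along $\partial\D$.

\begin{theorem}[Asymptotics in Sector I]\label{main}
Assume $(i)$--$(iv)$, and fix an integer $N\ge1$ and any $\tau_{\max}\in(0,1)$. There is a smooth function $C_N(\tau)\ge0$, vanishing to all orders at $\tau=0$, such that the global solution of \eqref{bq} with data $u_0,u_1$ satisfies
\[
u(x,t)=\frac{A(\tau)}{\sqrt x}\cos\alpha(x,\tau)+O\Big(\frac1{x^N}+\frac{C_N(\tau)\ln x}{x}\Big),\qquad x\to+\infty,
\]
uniformly for $\tau\in[0,\tau_{\max}]$. Here
\begin{align*}
A(\tau)&=2\sqrt3\,\frac{\sqrt{-\nu}\sqrt{-1-2\cos2\vartheta_1}}{-ik_1z_\star}\,\im k_1,\\
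\alpha(x,\tau)&=\frac{3\pi}4+\arg r_2(k_1)+\arg\Gamma(i\nu)+\arg d_0+x\im\tilde\Phi_{21}(\tau,k_1),\\
\arg d_0&=\nu\ln\bigg|\frac{(\frac1{\omega^2k_1}-k_1)(\frac1{\omega k_1}-k_1)}{3(\frac1{k_1}-k_1)^2z_\star^2}\bigg|-\nu\ln x
+\frac1{2\pi}\int_i^{k_1}\ln|Q(k_1,s)|\,d\ln\big(1+r_1(s)r_2(s)\big),
\end{align*}
and
\begin{equation}\label{Q}
Q(k,s)=\frac{(k-s)^2(\frac1{\omega^2k}-s)(\frac1{\omega k}-s)}{(\frac1k-s)^2(\omega k-s)(\omega^2k-s)}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{CLI} is this statement for some $\tau_{\max}$. It is remarked there that all $\tau_{\max}<1$ can be reached by adding the analysis of Sector II, which is carried out in \cite{CLII}. Here a single argument covers the whole range. When $\nu=0$ we have $A=0$, and the value of $\alpha$ is immaterial.
\end{remark}

The proof occupies Sections \ref{overview}--\ref{usec} and the appendix.

\section{The RH problem for $n$}\label{RHsec}

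Let $\Gamma$ be the union of $\partial\D$ and the six rays $\arg k\in\frac\pi6+\frac\pi3\mathbb Z$, and let $\Gamma_\star$ be its set of self-intersections. By symmetry, four pieces of $\Gamma$ suffice to state the problem. They are $(0,i)$ and $(i,i\infty)$, both oriented upward, and the arcs
\[
\gamma_7=\{e^{i\vartheta}:\tfrac\pi2<\vartheta<\tfrac{5\pi}6\}\ \text{(counterclockwise)},\qquad
\gamma_9=\{e^{i\vartheta}:\tfrac\pi6<\vartheta<\tfrac\pi2\}\ \text{(clockwise)}.
\]
Write $\e_{ij}(b)=I+bE_{ij}$, $\theta_{ij}=x\tilde\Phi_{ij}$, and $\Theta=\diag(xl_j+tz_j)_{j=1}^3$. Conjugation by $e^\Theta$ multiplies the $(i,j)$ entry of a matrix by $e^{\theta_{ij}}$. The jump matrix is $v=e^\Theta v^0e^{-\Theta}$, where
\begin{gather*}
v^0=\e_{21}\big(r_1(\tfrac1k)\big)\ \text{ on }(0,i),\qquad v^0=\e_{12}\big({-r_2(\tfrac1k)}\big)\ \text{ on }(i,i\infty),\\
v^0=\begin{pmatrix}
1&-r_1(k)&r_2(\omega^2k)\\
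-r_2(k)&1+r_1(k)r_2(k)&r_2(\frac1{\omega k})-r_2(k)r_2(\omega^2k)\\
r_1(\omega^2k)&r_1(\frac1{\omega k})-r_1(k)r_1(\omega^2k)&f(\omega^2k)
\end{pmatrix}\ \text{ on }\gamma_7,\\
v^0=\begin{pmatrix}
1+r_1(\omega^2k)r_2(\omega^2k)&r_2(\frac1k)-r_2(\omega k)r_2(\omega^2k)&-r_2(\omega^2k)\\
r_1(\frac1k)-r_1(\omega k)r_1(\omega^2k)&f(\omega k)&r_1(\omega k)\\
-r_1(\omega^2k)&r_2(\omega k)&1
\end{pmatrix}\ \text{ on }\gamma_9,
\end{gather*}
and $f(k)=1+r_1(k)r_2(k)+r_1(\frac\omega k)r_2(\frac\omega k)$. Finally, put
\[
\one=(1,1,1),\qquad \mathcal A=E_{21}+E_{32}+E_{13},\qquad \mathcal B=E_{12}+E_{21}+E_{33}.
\]

\begin{RHproblem}[RH problem for $n$]\label{RH}
Find $n(x,t,\cdot):\C\setminus\Gamma\to\C^{1\times3}$ such that:
\begin{enumerate}[$(a)$]
\item $n$ is analytic, extends continuously to $\Gamma\setminus\Gamma_\star$ from each side, and is bounded near $\Gamma_\star$;
\item on the four pieces above, the left and right boundary values satisfy $n_+=n_-v$;
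\item $n(k)=n(\omega k)\mathcal A^{-1}=n(1/k)\mathcal B$;
\item $n=\one+O(1/k)$ as $k\to\infty$.
\end{enumerate}
\end{RHproblem}

We take the following from \cite[Theorems 2.3, 2.6 and 2.12]{CLmain}. Under $(i)$--$(iv)$, RH problem \ref{RH} has a unique solution for each $x\in\R$ and $t\ge0$. The limit $\mathsf n(x,t)=\lim_{k\to\infty}k(n_3-1)$ is smooth, and
\begin{equation}\label{recover}
u=-i\sqrt3\,\partial_x\mathsf n .
\end{equation}
The function $r_1$ is smooth on $\hat\Gamma_1$, and $r_2$ is smooth on $\hat\Gamma_4\setminus\{\pm\omega^2\}$. At $\pm i$ this includes the agreement of the derivatives $\partial_k^j$ along the circle and along the imaginary axis. All derivatives of $r_1$ decay rapidly at $\infty$, and
\begin{gather}
r_1(\tfrac1{\omega k})+r_2(\omega k)+r_1(\omega^2k)r_2(\tfrac1k)=0,\qquad k\in\partial\D\setminus\{\pm\omega\},\label{rel}\\
r_2(k)=\tilde r(k)\overline{r_1(1/\bar k)},\qquad \tilde r(k)=\frac{\omega^2-k^2}{1-\omega^2k^2},\qquad k\in\hat\Gamma_4\setminus\{0,\pm\omega^2\}.\label{conj}
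\end{gather}
By $(iv)$, both $r_1$ and $r_2$ vanish to all orders at $k=i$. Also $\tilde r(e^{i\vartheta})=\sin(\frac{2\pi}3-\vartheta)/\sin(\vartheta-\frac\pi3)$, so $r_1r_2\ge0$ on the arc $\frac\pi2\le\vartheta\le\frac{2\pi}3$.

\section{Brief overview of the proof}\label{overview}

We make two transformations, $n\mapsto n^{(1)}=nG\mapsto\hat n=n^{(1)}M^{-1}$. The first leaves a jump only on six short arcs. The matrix $M$, a product of a local and a global parametrix, has exactly that jump. Neither $G$ nor $M$ is analytic, but their $\db$-derivatives are small, so $\hat n$ is close to $\one$. The leading term of $u$ is a sum of six residues.

The operations
\[
(\mathsf aB)(k)=\mathcal AB(\omega k)\mathcal A^{-1},\qquad(\mathsf bB)(k)=\mathcal BB(1/k)\mathcal B
\]
on matrix functions generate a group of order six. We call $B$ \emph{symmetric} if it is invariant under this group; $\mathcal L$ and $\Theta$ are examples. Multiplication by a symmetric matrix preserves condition $(c)$. It is therefore enough to examine jumps in the fundamental domain $\mathsf S=\{\frac\pi3\le\arg k\le\frac{2\pi}3\}$.

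Throughout, $x\ge2$ and $\tau\in[0,\tau_{\max}]$. The positive constants $C,c$ and all implied constants may depend on $N$, $\tau_{\max}$ and the initial data, but not on $x,\tau,k$. We use the coordinates
\[
k=e^p,\quad p=y+i\vartheta,\qquad\text{and, in }\mathsf S,\qquad k=k_1e^{i\zeta},\quad\zeta=\vartheta-\vartheta_1-iy .
\]
The symbol $\db$ means $\partial/\partial\bar k$, and $\db_p$ means $\partial/\partial\bar p$. We fix an even smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$.

The phases satisfy $\tilde\Phi_{32}(k)=\tilde\Phi_{21}(\omega k)$, $\tilde\Phi_{31}(k)=-\tilde\Phi_{21}(\omega^2k)$, and
\[
\tilde\Phi_{21}(e^{iw})=i\phi(w),\qquad\phi(w)=\sin w-\tfrac\tau2\sin2w .
\]
Let $a=-\phi''(\vartheta_1)=\sqrt{1+8\tau^2}\sin\vartheta_1$. The saddle point equation gives $z_\star^2=i\partial_k^2\tilde\Phi_{21}(k_1)=-a/k_1^2$, so $-ik_1z_\star=\sqrt a$. With $z=\sqrt{ax}\,\zeta$, we have near $k_1$
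\begin{equation}\label{taylorphase}
\theta_{21}(k)=\theta_{21}(k_1)-\tfrac i2z^2+O(x|\zeta|^3).
\end{equation}

\begin{lemma}\label{signs}
There is an $\epsilon\in(0,\frac1{20})$, depending only on $\tau_{\max}$, such that $\vartheta_1<\frac{2\pi}3-2\epsilon$ and:
\begin{enumerate}[$(a)$]
\item $\re\tilde\Phi_{21}\ge cy\cos\vartheta$ if $y\ge0$, $|\vartheta|\le\frac\pi2$, and either $y\le\epsilon$ or $|\vartheta|\ge\frac\pi4$;
\item $\re\tilde\Phi_{21}\le-cy$ if $0\le y\le\epsilon$ and $|\vartheta-\pi|\le\frac\pi3+2\epsilon$;
\item $\re\tilde\Phi_{21}/(\re\zeta\,\im\zeta)\ge\frac12$ if $|y|\le\epsilon$, $\frac\pi2-\epsilon\le\vartheta\le\frac{2\pi}3$, and $0<|\im\zeta|\le|\re\zeta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\re\tilde\Phi_{21}=\sinh y\,(\cos\vartheta-\tau\cosh y\cos2\vartheta)$. For $(a)$, note that $\cos2\vartheta\le\cos\vartheta$ when $|\vartheta|\le\frac\pi4$ and $\cos2\vartheta\le0$ otherwise, and require $\tau_{\max}\cosh\epsilon<1$. For $y=0$ and $|\vartheta-\pi|\le\frac\pi3$, the bracket is at most $-\frac12(1-\tau_{\max})$. Continuity gives $(b)$, and also the bound on $\vartheta_1$, since the bracket vanishes at $k_1$. In $(c)$, the bracket differs from $\phi'(\vartheta)$ by at most $y^2\le\epsilon|\vartheta-\vartheta_1|$. Moreover $-\phi''=\sin\vartheta\,(1-4\tau\cos\vartheta)\ge\frac34$ in this range if $\epsilon$ is small.
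\end{proof}

\section{The $n\to n^{(1)}$ transformation}

Let $g$ be a smooth function on a segment or half-line $\ell$ in the $p$-plane. Let $p'$ be the orthogonal projection of $p$ on $\ell$, and define
\[
\mathcal T_\ell g(p)=\sum_{j=0}^{2N}\frac{g^{(j)}(p')}{j!}(p-p')^j,
\]
where $g$ is differentiated with respect to $p$ along $\ell$. On applying $\db_p$ the sum telescopes, so
\begin{equation}\label{T}
|\db_p\mathcal T_\ell g|\le|g^{(2N+1)}(p')|\,|p-p'|^{2N}.
\end{equation}
Since $\mathcal T_\ell$ reproduces polynomials of degree $2N$, the function $\mathcal T_\ell g$ differs from the Taylor polynomial of $g$ of that degree at any $p_0\in\ell$ by $O(|p-p_0|^{2N+1})$. For $g$ on an arc of $\partial\D$ we take $\ell\subset\{y=0\}$ and put $\mathcal Eg=\chi(y/\epsilon)\mathcal T_\ell g$. Then $|\db_p\mathcal Eg|\le C|y|^{2N}$.

Let $\Omega_7$ and $\Omega_9$ be the components of $\{|k|>1\}\setminus\Gamma$ adjacent to $\gamma_7$ and $\gamma_9$. We view them as half-strips in the $p$-plane. Their images under the symmetries are the twelve components of $\C\setminus\Gamma$, each occurring once.

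\begin{lemma}[Extension lemma]\label{ext}
Let $g$ be smooth on each closed side of $\Omega_9$, with every derivative $O(e^{-5y})$. Suppose that at each corner the Taylor polynomials of degree $2N$ along the two sides coincide. Then $g$ has an extension, continuous on $\overline{\Omega_9}$ and smooth inside, with
\[
|g|\le Ce^{-5y},\qquad|\db_pg|\le Ce^{-5y}\dist(p,\partial\Omega_9)^{2N}.
\]
For $y>\epsilon$, the extension is supported within distance $\frac14$ of those unbounded sides on which $g$ does not vanish identically for $y>\epsilon$.
\end{lemma}

\begin{proof}
Let $\xi_\pm$ be the distances to the two unbounded sides and $\mathcal T_\pm$ the associated operators. Put $\lambda_\pm=\chi(4\xi_\pm/\tanh y)$ and $\xi=\dist(p,\partial\Omega_9)$. The function $\mathcal Eg+\sum_\pm\lambda_\pm(\mathcal T_\pm g-\mathcal Eg)$ has the required boundary values, size and support. Its $\db_p$-derivative is
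\[
(1-\lambda_+-\lambda_-)\db_p\mathcal Eg+\sum_\pm\lambda_\pm\db_p\mathcal T_\pm g+\sum_\pm(\mathcal T_\pm g-\mathcal Eg)\,\db_p\lambda_\pm .
\]
In the middle term $\xi=\xi_\pm$, so \eqref{T} applies. On the supports of the other two terms, $\xi\ge\frac18\tanh y$. This settles the first term. In the last, $|\db_p\lambda_\pm|\le C/\tanh y$, while the corner condition gives $|\mathcal T_\pm g-\mathcal Eg|\le Ce^{-5y}(\tanh y)^{2N+1}$.
\end{proof}

Next we factorize the jump. For a matrix function $B$, define its \emph{mirror image} $B^*$ as follows. In the sector $\frac\pi2\le\vartheta\le\frac{5\pi}6$, it is $\mathsf{ab}B$, that is, $B(\frac1{\omega k})$ with the indices $1,3$ interchanged. In the sector $\frac\pi6\le\vartheta\le\frac\pi2$, it is $\mathsf a^2\mathsf bB$, that is, $B(\frac\omega k)$ with the indices $2,3$ interchanged. In each sector, this exchanges the inside and the outside of $\partial\D$. Set
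\[
L=I+r_1(\omega^2k)E_{31}+r_1(\tfrac1{\omega k})E_{32},\qquad
U=I-r_2(\omega^2k)E_{13}-r_2(\tfrac1{\omega k})E_{23},
\]
and define $F$ by the first column of the following table:
\begin{equation}\label{F}
\begin{aligned}
\text{on }\gamma_7:&\quad F=\e_{21}\big({-r_2(k)}\big)L,&\quad F^*&=\e_{12}\big(r_1(k)\big)U,&\quad v^0&=F(F^*)^{-1},\\
\text{on }\gamma_9:&\quad F=\e_{12}\big({-r_2(\tfrac1k)}\big)L,&\quad F^*&=\e_{21}\big(r_1(\tfrac1k)\big)U,&\quad v^0&=F^*F^{-1}.
\end{aligned}
\end{equation}
The other two columns follow by multiplying out. One uses \eqref{rel} at $\omega k$ in the first row, and at $k$ and $\omega/k$ in the second. No pole of $r_2$ occurs in \eqref{F}.

To split off the part of the jump that contains the saddle point, put
\[
\gamma=\{e^{i\vartheta}:\tfrac\pi2<\vartheta<\tfrac{2\pi}3\}.
\]
Choose a smooth $\psi(\vartheta)\in[0,1]$ equal to $1$ for $\vartheta\le\frac{2\pi}3-2\epsilon$ and to $0$ for $\vartheta\ge\frac{2\pi}3-\epsilon$. Let $\rho_j=\psi r_j$ on $\gamma$ and $\rho_j=0$ on $\partial\D\setminus\gamma$. Because $r_j$ vanishes to all orders at $i$, the function $\rho_j$ is smooth on $\partial\D$. The matrix
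\[
J=\e_{21}\big(\rho_2(k)\big)\,\e_{32}\big({-\rho_1(\tfrac1{\omega k})}\big),\qquad k\in\gamma_7,
\]
equals $I$ to all orders at both ends of $\gamma_7$. The product $FJ$ is lower unitriangular. Its $(2,1)$ entry vanishes for $\vartheta\le\frac{2\pi}3-2\epsilon$, and its $(3,2)$ entry vanishes for $\vartheta\ge\frac{2\pi}3+2\epsilon$.

We now construct a symmetric matrix $G^0$, independent of $x$ and $t$. On $\Omega_7$, let
\[
G^0=I+\mathcal E(FJ-I).
\]
By symmetry, this determines the left boundary value $G^0_+$ on the whole positive imaginary axis. The difference $G^0_+-I$ is supported in $|y|\le\epsilon$. It has entries only at $(3,1),(3,2)$ on $(i,i\infty)$, and only at $(1,3),(2,3)$ on $(0,i)$. On $\partial\Omega_9$ we prescribe
\[
G^0=F\ \text{ on }\gamma_9,\qquad G^0=v^0G^0_+\ \text{ on }(i,i\infty),\qquad G^0=\big(v^0G^0_+|_{(0,i)}\big)^*\ \text{ on }\vartheta=\tfrac\pi6 .
\]
These data satisfy the corner conditions of Lemma \ref{ext}. Indeed, by the first row of \eqref{F}, the Taylor polynomial of $G^0_+$ at $i$ is that of $L$ along $(i,i\infty)$ and that of $U$ along $(0,i)$. By the second row, $v^0G_+^0$ then has the Taylor polynomial of $F|_{\gamma_9}$ and of $F^*|_{\gamma_9}$, respectively. The first fact is the condition at $i$, and the mirror image of the second is the condition at $e^{\pi i/6}$.

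We extend $G^0-I$ to $\Omega_9$ entrywise by Lemma \ref{ext}. Only the entries $(1,2)$, $(3,1)$, $(3,2)$ occur, so $\det G^0=1$. For $y>\epsilon$, only the $(1,2)$ entry survives near $\vartheta=\frac\pi2$ and only the $(3,1)$ entry near $\vartheta=\frac\pi6$. Symmetry defines $G^0$ on the rest of $\C\setminus\Gamma$. Put
\[
G=e^\Theta G^0e^{-\Theta},\qquad n^{(1)}=nG .
\]

\begin{lemma}\label{Glemma}
We have $|G^{\pm1}-I|\le Ce^{-4|y|}$ and $|\db G|\le Cx^{-N}e^{-4|y|}$. The only jump of $n^{(1)}$ in $\mathsf S$ is on $\gamma$, where $n^{(1)}_+=n^{(1)}_-v^{(1)}$ with
\[
v^{(1)}=\e_{21}(-\rho_2e^{\theta_{21}})\,\e_{12}(-\rho_1e^{-\theta_{21}}).
\]
\end{lemma}

\begin{proof}
The jumps on the imaginary axis cancel because $G_-=vG_+$ there, and the jump on $\gamma_9$ cancels by \eqref{F}. On $\gamma_7$ we have $G^0_-=FJ$ and $G^0_+=F^*J^*$. The new jump there is thus $e^\Theta J^{-1}J^*e^{-\Theta}$, which equals $v^{(1)}$ on $\gamma$.

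It suffices to prove the estimates in $\Omega_7$ and $\Omega_9$, with $\db_p$ in place of $\db$ and $e^{-5y}$ in place of $e^{-4|y|}$. Let $\xi=y$ in $\Omega_7$ and $\xi=\dist(p,\partial\Omega_9)$ in $\Omega_9$, so that $|\db_pG^0|\le Ce^{-5y}\xi^{2N}$. We claim that $\re\tilde\Phi_{ij}\le-c\xi^2$ on the support of the $(i,j)$ entry of $G^0-I$. Given the supports described above, this follows from Lemma \ref{signs}:
\begin{itemize}
\item for the $(1,2)$ entry in $\Omega_9$, use part $(a)$ at $k$;
\item for the $(2,1)$ entry in $\Omega_7$, use part $(b)$ at $k$;
\item for the $(3,1)$ entry in both regions, use part $(a)$ at $\omega^2k$;
\item for the $(3,2)$ entry in both regions, use part $(b)$ at $\omega k$.
\end{itemize}
Since $\xi^{2N}e^{-cx\xi^2}\le Cx^{-N}$ and $\det G=1$, the estimates follow.
\end{proof}

\section{Global parametrix}

Let $\varkappa=1+\rho_1\rho_2\ge1$. Besides its defining factorization, $v^{(1)}$ has the factorization
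\begin{equation}\label{second}
v^{(1)}=\e_{12}\big({-\tfrac{\rho_1}\varkappa}e^{-\theta_{21}}\big)\diag(\varkappa^{-1},\varkappa,1)\,\e_{21}\big({-\tfrac{\rho_2}\varkappa}e^{\theta_{21}}\big),
\end{equation}
which we use between $i$ and $k_1$. Define
\[
\delta(k)=\exp\Big(-i\int_i^{k_1}\frac{\nu(s)\,ds}{s-k}\Big),
\]
and let $\Lambda$ be the product of the six images of $\diag(\delta,\delta^{-1},1)$ under the symmetry group. The matrix $\Lambda$ is diagonal and symmetric. It is analytic on the Riemann sphere away from the arc from $i$ to $k_1$ and its five images, and $\Lambda(\infty)=I$. On that arc, Plemelj's formula gives $\Lambda_+=\Lambda_-\diag(\varkappa^{-1},\varkappa,1)$. Both $\Lambda$ and $\Lambda^{-1}$ are uniformly bounded, because $\ln|\delta|=\int\nu(s)\,d\arg(s-k)$ and the argument has total variation at most $2\pi$.

\begin{lemma}\label{dlemma}
Let $d=\Lambda_{22}/\Lambda_{11}$. For $|\zeta|\le\epsilon$ and $\zeta\notin(-\infty,0]$, with the principal branch of the power,
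\[
d=e^{i\arg d_0}z^{2i\nu}\big(1+O(|\zeta\ln|\zeta||)\big).
\]
\end{lemma}

\begin{proof}
With $Q$ as in \eqref{Q},
\[
d=\frac{\delta(\frac1k)^2\delta(\omega k)\delta(\omega^2k)}{\delta(k)^2\delta(\frac1{\omega^2k})\delta(\frac1{\omega k})}
=\exp\Big(i\int_i^{k_1}\nu(s)\,d_s\ln Q(k,s)\Big).
\]
For $s=e^{i\vartheta}$ with $\frac\pi2\le\vartheta\le\vartheta_1$, write $Q=(\zeta+\vartheta_1-\vartheta)^2Q_0(\zeta,\vartheta)$. The factor $Q_0$ is analytic and has no zeros. It is real for real $\zeta$, because $\overline{b-s}=-(b-s)/(bs)$ for $|b|=|s|=1$ shows that $Q$ is real when $|k|=1$. So we may replace $\ln Q$ by $2\ln(\zeta+\vartheta_1-\vartheta)+\ln(\pm Q_0)$, where the last term is real at $\zeta=0$. Integrate by parts, using $\nu(i)=0$ and $\int_0^1|\ln(1+\zeta/\xi)|\,d\xi=O(|\zeta\ln|\zeta||)$. The exponent becomes
\[
2i\nu\ln\zeta+i\nu\ln|Q_0(0,\vartheta_1)|-i\int_i^{k_1}\ln|Q(k_1,s)|\,d\nu(s)+O(|\zeta\ln|\zeta||).
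\]
It remains to insert $2\ln\zeta=2\ln z-\ln(|z_\star|^2x)$ and
\[
|Q_0(0,\vartheta_1)|=\bigg|\frac{(\frac1{\omega^2k_1}-k_1)(\frac1{\omega k_1}-k_1)}{3(\frac1{k_1}-k_1)^2}\bigg|.\qedhere
\]
\end{proof}

Let $\eta(\zeta)=\chi(\im\zeta/\re\zeta)$, which vanishes near the imaginary axis. In the four quadrants of the $\zeta$-plane, define $R$, $\sigma$ and $\mathsf N$ by
\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{quadrant}&\mathrm I&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\\hline
R&-\mathcal E\rho_1&-\mathcal E(\rho_2/\varkappa)&\mathcal E(\rho_1/\varkappa)&\mathcal E\rho_2\\
\sigma&-1&1&-1&1\\
\mathsf N&E_{12}&E_{21}&E_{12}&E_{21}
\end{array}
\end{equation}
The global parametrix is the symmetric matrix given in $\mathsf S$ by
\[
P=\Lambda\big(I+\eta Re^{\sigma\theta_{21}}\mathsf N\big).
\]
The second factor equals $I$ unless $|y|\le\epsilon$ and $\frac\pi2\le\vartheta\le\frac{2\pi}3-\epsilon$. The $+$ side of $\gamma$ is $\im\zeta>0$. Hence the two factorizations of $v^{(1)}$ show that $P_+=P_-v^{(1)}$ on $\gamma\setminus\{k_1\}$, and $P$ has no other jump in $\mathsf S$.

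By Lemma \ref{signs}$(c)$,
\begin{equation}\label{decay}
|e^{\sigma\theta_{21}}|\le e^{-\frac x2|\re\zeta\,\im\zeta|}\le e^{-\frac x2y^2}
\end{equation}
wherever $\eta\ne0$ and either $R\neq0$ or $|\zeta|\le\epsilon$. Thus $P^{\pm1}$ is uniformly bounded. Since $|\db R|\le C|y|^{2N}$, we also obtain
\begin{equation}\label{dP}
(\db P)P^{-1}=(\db\eta)\,R\,(d\,e^{\theta_{21}})^\sigma\mathsf N+O(x^{-N})\qquad\text{in }\mathsf S.
\end{equation}
Here $|\db\eta|\le C/|\zeta|$, and on the support of $\db\eta$ the bound \eqref{decay} is at most $e^{-cx|\zeta|^2}$. So $(\db P)P^{-1}=O(x^{-N})$ at any fixed distance from $k_1$.

\section{Local parametrix near $k_1$}

The size of the data near the saddle point is measured by
\[
\mu(\tau)=\max\big\{|\partial_\vartheta^jr_1(e^{i\vartheta})|:0\le j\le2N,\ \tfrac\pi2\le\vartheta\le\vartheta_1(\tau)\big\}.
\]
This function is nondecreasing. It is $O(\tau^m)$ for every $m$, since $\vartheta_1-\frac\pi2=O(\tau)$. Put
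\begin{equation}\label{q}
\alpha_0=\arg d_0+x\im\tilde\Phi_{21}(\tau,k_1),\qquad q_1=r_1(k_1)e^{-i\alpha_0},\qquad q_2=r_2(k_1)e^{i\alpha_0}.
\end{equation}
Let $Y(z)=I+Y_1/z+\cdots$ be the matrix of Lemma \ref{model} for these $q_1,q_2$. We regard $Y-I$ and $Y_1$ as upper left blocks of $3\times3$ matrices. As a function of $k$, the matrix $Y$ satisfies $\db Y=-Yw$, where
\[
w=(\db\eta)\,R(k_1)\big(e^{i\alpha_0}z^{2i\nu}e^{-iz^2/2}\big)^\sigma\mathsf N .
\]
This is the main term of \eqref{dP}, with each factor replaced by its leading behavior at $k_1$.

Let $\chi_\epsilon=\chi(|\zeta|/\epsilon)$. Define symmetric matrices $m^{k_1}$, $M$ and $\Xi$ by setting, in $\mathsf S$,
\[
m^{k_1}=I+\chi_\epsilon(Y-I),\qquad M=m^{k_1}P,\qquad\Xi=\chi_\epsilon\,Y_1/z .
\]
We have $m^{k_1}=Y$ for $|\zeta|\le\frac\epsilon2$ and $m^{k_1}=I+O(\mu x^{-1/2})$ elsewhere in $\mathsf S$. So $M^{\pm1}$ is uniformly bounded for large $x$. Since $m^{k_1}$ is continuous away from the saddle points, $M$ has the same jumps as $P$. Moreover, $M=\Lambda$ for $|y|\ge\epsilon$. Below, $\db\Xi$ is the pointwise derivative away from the six poles of $\Xi$; it is $O(\mu x^{-1/2})$.

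\begin{lemma}\label{Mlemma}
For large $x$ and $k\in\mathsf S$,
\[
(\db M)M^{-1}=\db\Xi+O\big(x^{-N}+\mu H\big),
\]
where $H=x^{-1}+|\ln|\zeta||\,e^{-cx|\zeta|^2}$ for $|\zeta|\le\epsilon$ and $H=0$ otherwise.
\end{lemma}

\begin{proof}
For $|\zeta|\ge\frac\epsilon2$, both $(\db P)P^{-1}$ and $\chi_\epsilon w$ are $O(x^{-N})$. What is left is
\[
(\db\chi_\epsilon)(Y-I)(m^{k_1})^{-1}=(\db\chi_\epsilon)\big(Y_1/z+O(\mu/x)\big).
\]
For $|\zeta|\le\frac\epsilon2$, we have $\db\Xi=0$ and $(\db M)M^{-1}=Y\big((\db P)P^{-1}-w\big)Y^{-1}$. We compare \eqref{dP} with $w$ factor by factor on the support of $\db\eta$. By \eqref{conj}, the Taylor coefficients of $R$ at $k_1$ up to order $2N$ are $O(\mu)$, so
\[
|R(k_1)|\le C\mu,\qquad|R-R(k_1)|\le C\mu|\zeta|+C|\zeta|^{2N+1}.
\]
The factor $d^\sigma$ is handled by Lemma \ref{dlemma}. Both exponentials are bounded by $e^{-cx|\zeta|^2}$, so \eqref{taylorphase} gives
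\[
\big|e^{\sigma\theta_{21}}-e^{\sigma(\theta_{21}(k_1)-iz^2/2)}\big|\le Cx|\zeta|^3e^{-cx|\zeta|^2}.
\]
Using $|\db\eta|\le C/|\zeta|$, we conclude that
\[
|(\db P)P^{-1}-w|\le Cx^{-N}+C\big(|\zeta|^{2N}+\mu|\ln|\zeta||+\mu x|\zeta|^2\big)e^{-cx|\zeta|^2}.
\]
After decreasing $c$, this is $O(x^{-N}+\mu H)$.
\end{proof}

\section{The $n^{(1)}\to\hat n$ transformation}

Fix $(x,t)$ with $x$ large. To prepare for the derivative in \eqref{recover}, we use the parametrix built at $(x,t)$ also at the points $(x+h,t)$ with $0\le h\le1$. These points lie in the sector as well. Since $\Theta(x+h,t)=\Theta(x,t)+h\mathcal L$, the symmetric matrix $M_h=e^{h\mathcal L}Me^{-h\mathcal L}$ has the jump $v^{(1)}(x+h,t,\cdot)$. It equals $\Lambda$ for $|y|\ge\epsilon$, so $M_h^{\pm1}$ is uniformly bounded. Define
\[
\hat n_h(k)=n^{(1)}(x+h,t,k)M_h(k)^{-1}.
\]
This function is bounded, is continuous outside a finite set, and tends to $\one$ at $\infty$. Off $\Gamma$ it satisfies $\db\hat n_h=-\hat n_hW_h$, where
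\[
W_h=(\db M_h)M_h^{-1}-M_h\,(G^{-1}\db G)(x+h,t)\,M_h^{-1}=e^{h\mathcal L}W_0e^{-h\mathcal L}.
\]
In particular, $\partial_hW_h=[\mathcal L,W_h]$. Let $\mathcal W=\sup_{0\le h\le1}(|W_h|+|\partial_hW_h|)$, and let $dA$ be area measure.

\begin{lemma}\label{Wlemma}
With $\mathsf E=x^{-N}+\mu x^{-1/2}\ln x$,
\begin{gather*}
\iint\mathcal W\,dA\le C\big(x^{-N}+\mu x^{-1/2}\big),\qquad
\sup_{k\in\C}\iint\frac{\mathcal W(s)}{|s-k|}\,dA(s)\le C\mathsf E,\\
\iint\big|[\mathcal L,W_0-\db\Xi]\big|\,dA\le C\big(x^{-N}+\mu x^{-1}\ln x\big).
\end{gather*}
\end{lemma}

\begin{proof}
Recall that $|\mathcal L|\le Ce^{|y|}$, and that $\db M$ and $\Xi$ vanish for $|y|>\epsilon$. By Lemmas \ref{Glemma} and \ref{Mlemma}, in $\mathsf S$,
\[
\mathcal W\le C\big(x^{-N}e^{-3|y|}+\mu H+|\db\Xi|\big),\qquad
\big|[\mathcal L,W_0-\db\Xi]\big|\le C\big(x^{-N}e^{-3|y|}+\mu H\big).
\]
By symmetry the same bounds hold in the other five sectors, with $H$ moved to the corresponding saddle point. The substitution $\zeta=x^{-1/2}\zeta'$ gives $\iint H\,dA\le Cx^{-1}\ln x$ and $\iint H(s)|s-k|^{-1}dA(s)\le Cx^{-1/2}\ln x$.
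\end{proof}

\begin{lemma}\label{derivative}
As $x\to\infty$,
\[
\partial_x\mathsf n(x,t)=-\frac1\pi\iint\big(\one[\mathcal L,\db\Xi]\big)_3\,dA+O\big(x^{-N}+\mu x^{-1}\ln x\big).
\]
\end{lemma}

\begin{proof}
For bounded row vectors $g$, let
\[
\mathcal C_hg(k)=\frac1\pi\iint\frac{g(s)W_h(s)}{s-k}\,dA(s).
\]
The matrix $W_h$ has at most logarithmic singularities and is $O(|s|^{-4})$ at $\infty$. Hence $\mathcal C_hg$ is continuous, vanishes at $\infty$, and has $\db$-derivative $-gW_h$. It follows that $\hat n_h-\mathcal C_h\hat n_h$ is bounded, analytic off $\Gamma$, and continuous outside a finite set. By the theorems of Morera and Liouville,
\begin{equation}\label{inteq}
\hat n_h=\one+\mathcal C_h\hat n_h .
\end{equation}
As operators on $L^\infty$, Lemma \ref{Wlemma} gives $\|\mathcal C_h\|\le C\mathsf E$ and $\|\mathcal C_h-\mathcal C_0\|\le Ch\mathsf E$. For large $x$ we have $C\mathsf E\le\frac12$. Then \eqref{inteq} and the identity $\hat n_h-\hat n_0=\mathcal C_h(\hat n_h-\hat n_0)+(\mathcal C_h-\mathcal C_0)\hat n_0$ yield
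\begin{equation}\label{sup}
\|\hat n_0-\one\|_\infty\le C\mathsf E,\qquad\|\hat n_h-\hat n_0\|_\infty\le Ch\mathsf E .
\end{equation}
For large $k$, $n(x+h,t,k)=\hat n_h\Lambda\,(I+O(k^{-4}))$. Letting $k\to\infty$ in \eqref{inteq}, we find
\[
\mathsf n(x+h,t)=\lim_{k\to\infty}k(\Lambda_{33}-1)-\frac1\pi\iint(\hat n_hW_h)_3\,dA .
\]
The first term does not depend on $h$. Form the difference quotient and let $h\downarrow0$. By \eqref{sup} and dominated convergence,
\[
\partial_x\mathsf n(x,t)=-\frac1\pi\iint\big(\one[\mathcal L,W_0]\big)_3\,dA+O\Big(\mathsf E\iint\mathcal W\,dA\Big).
\]
Lemma \ref{Wlemma} completes the proof.
\end{proof}

\section{Asymptotics of $u$}\label{usec}

The symmetric matrix $[\mathcal L,\Xi]$ has compact support and is meromorphic near its six simple poles. By Stokes' theorem, $-\frac1\pi\iint[\mathcal L,\db\Xi]\,dA$ is the sum of its residues. Since $(l_2-l_1)(k_1)=i\sin\vartheta_1$, we have $[\mathcal L,\Xi]=Z/\zeta+O(1)$ near $k_1$, where
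\[
Z=\frac{i\sin\vartheta_1}{\sqrt{ax}}\big(\beta_{21}E_{21}-\beta_{12}E_{12}\big)
\]
and $\beta_{12},\beta_{21}$ are the entries of $Y_1$. For $j=0,1,2$, the residues at $\omega^{-j}k_1$ and $\omega^{-j}k_1^{-1}$ are therefore
\[
i\omega^{-j}k_1\,\mathcal A^jZ\mathcal A^{-j}\qquad\text{and}\qquad-i\omega^{-j}k_1^{-1}\mathcal A^j\mathcal BZ\mathcal B\mathcal A^{-j}.
\]
The third entry of $\one$ times their sum is
\[
i(\omega^2k_1-\omega k_1^{-1})Z_{12}+i(\omega k_1-\omega^2k_1^{-1})Z_{21}=2s_1Z_{12}+2s_2Z_{21},
\]
where $s_1=\sin(\frac{2\pi}3-\vartheta_1)$ and $s_2=\sin(\vartheta_1-\frac\pi3)$ are positive. By \eqref{recover} and Lemma \ref{derivative},
\begin{equation}\label{ufinal}
u=\frac{2\sqrt3\sin\vartheta_1}{\sqrt{ax}}\big(s_2\beta_{21}-s_1\beta_{12}\big)+O\big(x^{-N}+\mu x^{-1}\ln x\big).
\end{equation}

Since $\tilde r(k_1)=s_1/s_2$, equations \eqref{conj} and \eqref{q} give $s_2q_2=s_1\bar q_1$. By \eqref{beta}, this means that $s_1\beta_{12}=-\overline{s_2\beta_{21}}$. Combining this with $\beta_{12}\beta_{21}=\nu$, we get
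\[
s_2\beta_{21}-s_1\beta_{12}=2\re(s_2\beta_{21}),\qquad
4|s_2\beta_{21}|^2=-4\nu s_1s_2=-\nu(-1-2\cos2\vartheta_1).
\]
If $\nu<0$, then $\Gamma(1+i\nu)=i\nu\Gamma(i\nu)$ shows that, modulo $2\pi$,
\[
\arg\beta_{21}=\tfrac{3\pi}4+\arg q_2+\arg\Gamma(i\nu)=\alpha(x,\tau).
\]
As $\sqrt a=-ik_1z_\star$, the main term in \eqref{ufinal} equals $A(\tau)x^{-1/2}\cos\alpha(x,\tau)$.

It remains to bound $\mu$ by a smooth function. Extend $\mu$ as a constant beyond $\tau_{\max}$. Take $0\le\varphi\in C_c^\infty((1,2))$ with integral $1$, and put $C_N(\tau)=\int\mu(\lambda\tau)\varphi(\lambda)\,d\lambda$. Then $C_N\ge\mu$, and $C_N$ is smooth for $\tau>0$ with $|C_N^{(j)}(\tau)|\le C_j\tau^{-j}\mu(2\tau)$. So $C_N$ is smooth up to $\tau=0$ and vanishes to all orders there. This proves Theorem \ref{main}.

\appendix
\section{Model problem}

We need the parabolic cylinder solution of \cite{I,DZ}, with its jumps spread over four sectors by the cutoff $\eta$. Let $q=(q_1,q_2)$ range over a bounded subset of $\C^2$ on which $q_1q_2\ge0$. In this appendix, $\varkappa=1+q_1q_2=e^{-2\pi\nu}$. Set
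\begin{equation}\label{beta}
\beta_{12}=\frac{q_1e^{-\frac{\pi i}4}e^{\frac{\pi\nu}2}\Gamma(1-i\nu)}{\sqrt{2\pi}},\qquad
\beta_{21}=-\frac{q_2e^{\frac{\pi i}4}e^{\frac{\pi\nu}2}\Gamma(1+i\nu)}{\sqrt{2\pi}}.
\end{equation}
The identity $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ gives $\beta_{12}\beta_{21}=\nu$. In the quadrants I--IV of the $z$-plane, let $\sigma$ and $\mathsf N$ be as in \eqref{table}, with $\mathsf N$ now of size $2\times2$. Let $R_0$ be $-q_1$, $-q_2/\varkappa$, $q_1/\varkappa$, $q_2$, respectively. For the values \eqref{q}, $R_0=R(k_1)e^{i\sigma\alpha_0}$.

\begin{lemma}[Model problem near $k_1$]\label{model}
There is a smooth $2\times2$ matrix $Y$ on $\C\setminus\{0\}$, bounded uniformly in $q$, such that $\det Y=1$,
\[
\partial_{\bar z}Y=-Y\,(\partial_{\bar z}\eta)\,R_0\big(z^{2i\nu}e^{-iz^2/2}\big)^\sigma\mathsf N,
\]
and, uniformly in $q$ and $\arg z$,
\[
Y=I+\frac{Y_1}z+O\Big(\frac{|q|}{|z|^2}\Big)\quad\text{as }z\to\infty,\qquad Y_1=\begin{pmatrix}0&\beta_{12}\\\beta_{21}&0\end{pmatrix}.
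\]
\end{lemma}

\begin{proof}
The parabolic cylinder function $D_b(\xi)$ is entire in $b$ and $\xi$. By \cite[\S\S5.5, 12.2, 12.8, 12.9]{DLMF},
\begin{gather*}
D_b'=bD_{b-1}-\tfrac\xi2D_b=\tfrac\xi2D_b-D_{b+1},\qquad D_b(0)D_{b-1}(0)=\frac{\sqrt{\pi/2}}{\Gamma(1-b)},\\
D_b(\xi)=\xi^be^{-\xi^2/4}\big(1+O(\xi^{-2})\big),\qquad\xi\to\infty .
\end{gather*}
The last formula holds in closed subsectors of $|\arg\xi|<\frac{3\pi}4$, locally uniformly in $b$. Its error term is analytic in $b$ and vanishes for $b=0$, so it is in fact $O(b\xi^{-2})$. Define four column vectors by
\begin{align*}
\Psi_1^\pm&=\lambda^{i\nu}\begin{pmatrix}D_{-i\nu}(\lambda z)\\\lambda\beta_{21}D_{-i\nu-1}(\lambda z)\end{pmatrix},&&\lambda=e^{-\frac{\pi i}4}\text{ for }+,\quad\lambda=e^{\frac{3\pi i}4}\text{ for }-,\\
\Psi_2^\pm&=\lambda^{-i\nu}\begin{pmatrix}\lambda\beta_{12}D_{i\nu-1}(\lambda z)\\D_{i\nu}(\lambda z)\end{pmatrix},&&\lambda=e^{-\frac{3\pi i}4}\text{ for }+,\quad\lambda=e^{\frac{\pi i}4}\text{ for }-.
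\end{align*}
By the recurrences, each of them solves the trace-free system
\[
\Psi'=\begin{pmatrix}iz/2&-i\beta_{12}\\i\beta_{21}&-iz/2\end{pmatrix}\Psi .
\]
In closed subsectors of $|\arg z+\arg\lambda|<\frac{3\pi}4$, with powers of $z$ defined by that value of $\arg z$,
\begin{equation}\label{cols}
\Psi_1^\pm z^{i\nu}e^{-\frac{iz^2}4}=\begin{pmatrix}1\\\beta_{21}/z\end{pmatrix}+O\Big(\frac{|q|}{|z|^2}\Big),\qquad
\Psi_2^\pm z^{-i\nu}e^{\frac{iz^2}4}=\begin{pmatrix}\beta_{12}/z\\1\end{pmatrix}+O\Big(\frac{|q|}{|z|^2}\Big).
\end{equation}
The determinant of any two solutions is constant. Letting $z$ tend to $i\infty$, $-i\infty$ and $+\infty$ gives
\[
\det(\Psi_1^+,\Psi_2^+)=\det(\Psi_1^-,\Psi_2^-)=\det(\Psi_1^+,\Psi_2^-)=1 .
\]
Evaluating at $z=0$ and using \eqref{beta} gives $\det(\Psi_1^-,\Psi_1^+)=-q_2$ and $\det(\Psi_2^+,\Psi_2^-)=-q_1$. Consequently,
\begin{equation}\label{connect}
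\Psi_1^+=\Psi_1^--q_2\Psi_2^-,\qquad\Psi_2^+=\Psi_2^--q_1\Psi_1^+ .
\end{equation}

For $\pm\im z>0$, using principal powers, put
\[
Y=(\Psi_1^\pm,\Psi_2^\pm)\,(I-\eta R_0\mathsf N)\,\diag\big(z^{i\nu}e^{-\frac{iz^2}4},z^{-i\nu}e^{\frac{iz^2}4}\big).
\]
This matrix is bounded near $0$, has determinant $1$, and satisfies the $\partial_{\bar z}$-equation. By \eqref{connect}, the product of its first two factors equals
\begin{align*}
\mathrm I&:\ \big(\Psi_1^+,\ (1-\eta)\Psi_2^++\eta\Psi_2^-\big),&
\mathrm{II}&:\ \big((1-\eta)\Psi_1^++\eta\varkappa^{-1}\Psi_1^-,\ \Psi_2^+\big),\\
\mathrm{IV}&:\ \big((1-\eta)\Psi_1^-+\eta\Psi_1^+,\ \Psi_2^-\big),&
\mathrm{III}&:\ \big(\Psi_1^-,\ (1-\eta)\Psi_2^-+\eta\varkappa^{-1}\Psi_2^+\big).
\end{align*}
We have $\eta=1$ near $\R\setminus\{0\}$, and increasing $\arg z$ by $2\pi$ multiplies $z^{i\nu}$ by $\varkappa$. Hence $Y$ is analytic across both real half-axes. Finally, each $\Psi_j^\pm$ occurs above only in a closed subsector where \eqref{cols} holds, the factors $\varkappa^{-1}$ accounting for the change of branch. Each column of $Y$ is thus a convex combination of vectors with the expansion \eqref{cols}. This gives the asymptotics, and with it the bound on $Y$.
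\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B} J. Boussinesq, Th\'eorie des ondes et des remous qui se propagent le long d'un canal rectangulaire horizontal, en communiquant au liquide contenu dans ce canal des vitesses sensiblement pareilles de la surface au fond, \emph{J. Math. Pures Appl.} \textbf{17} (1872), 55--108.

\bibitem{CLmain} C. Charlier and J. Lenells, On Boussinesq's equation for water waves, arXiv:2204.02365.

\bibitem{CLI} C. Charlier and J. Lenells, Boussinesq's equation for water waves: asymptotics in Sector I, arXiv:2303.01232.

\bibitem{CLIV} C. Charlier and J. Lenells, Boussinesq's equation for water waves: the soliton resolution conjecture for Sector IV, arXiv:2303.00434.

\bibitem{CLII} C. Charlier and J. Lenells, The soliton resolution conjecture for the Boussinesq equation, arXiv:2303.10485.

\bibitem{CLW} C. Charlier, J. Lenells, and D.-S. Wang, The ``good'' Boussinesq equation: long-time asymptotics, \emph{Anal. PDE} \textbf{16} (2023), 1351--1388.

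\bibitem{DTT} P. Deift, C. Tomei, and E. Trubowitz, Inverse scattering and the Boussinesq equation, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 567--628.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.

\bibitem{DM} M. Dieng and K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin, and P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, \emph{Fields Inst. Commun.} \textbf{83} (2019), 253--291.

\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems, arXiv:0910.2533.

\bibitem{G} P. Giavedoni, Long-time asymptotic analysis of the Korteweg--de Vries equation via the dbar steepest descent method: the soliton region, arXiv:1512.08802.

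\bibitem{H} R. Hirota, Exact $N$-soliton solutions of the wave equation of long waves in shallow-water and in nonlinear lattices, \emph{J. Math. Phys.} \textbf{14} (1973), 810--814.

\bibitem{I} A. R. Its, Asymptotic behavior of the solutions to the nonlinear Schr\"odinger equation, and isomonodromic deformations of systems of linear differential equations, \emph{Soviet Math. Dokl.} \textbf{24} (1982), 452--456.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} (2006), Art. ID 48673.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{W} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} \textbf{36} (1934), 63--89.

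\bibitem{Z} V. E. Zakharov, On stochastization of one-dimensional chains of nonlinear oscillators, \emph{Soviet Phys. JETP} \textbf{38} (1974), 108--110.

\end{thebibliography}

\end{document}
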